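# Nonlinear stability of skyrmions in a trapped Bose-Einstein condensate at all interaction strengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a spin-2 condensate with spin-independent repulsion supports stationary two-dimensional skyrmions that are nonlinearly stable for all time in a nonrotating harmonic trap. The result holds at every interaction strength and for all small finite-energy perturbations. It applies to the coreless vortex with windings $(0,1,2)$ whenever the vortex-free component holds at least half of the atoms and the doubly wound component is the least populated of the three. This includes both sets of populations reported by Leslie *et al.* for their spin textures. We also construct stable half-skyrmions in a shaped trap with a hard wall.

---

A two-dimensional skyrmion is a texture whose local spin reverses between the center and the edge of a system while winding once around the axis. It descends from Skyrme's model of baryons [1] and has close relatives in superfluid helium [2]. Leslie *et al.* [3] wrote skyrmions and half-skyrmions into a spin-2 condensate with Raman pulses. Their cloud was untrapped and out of equilibrium, and was imaged after 20 ms of expansion. They expected the textures to be stable, and left the study of trapped textures to future work. This Letter proves stability for all time in the mean-field model with spin-independent collisions.

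We measure length in oscillator lengths and energy in units of $\hbar\omega/2$, and absorb the repulsive coupling into the five-component order parameter. In the plane it obeys

$$i\partial_t\Psi=(-\nabla^2+r^2+|\Psi|^2+Z)\Psi. \tag{1}$$

The constant real diagonal matrix $Z$ contains the Zeeman shifts. It affects only the component phases, and we remove it by a phase rotation. The components $\psi_0,\psi_1,\psi_2$ have $m_F=2,0,-2$, while $\psi_3,\psi_4$ have $m_F=\pm1$. Inner products use the measure $d^2r/\pi$. The populations are $N_j=\|\psi_j\|^2$, and their sum $N$ is the dimensionless interaction strength.

Equation (1) is globally well posed in the norm $\|\Psi\|_\Sigma^2=\|\nabla\Psi\|^2+\|r\Psi\|^2$ by the standard defocusing theory [4]. It conserves the energy $\mathcal E=\|\Psi\|_\Sigma^2+\frac12\||\Psi|^2\|^2$ and the angular momentum $\langle L_z\rangle$. Since all components move in the same potential, it also conserves every overlap $\langle\psi_i,\psi_j\rangle$.

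The states of interest are

$$\Phi=(u_0,\ u_1e^{i\varphi},\ u_2e^{2i\varphi},\ 0,\ 0),\qquad u_j(r)>0\ \text{ for } r>0, \tag{2}$$

with density $n=\sum_j u_j^2$. As in Ref. [3], the $\ell$-vector is the direction of the pseudospin formed by the three occupied levels:

$$\vec\ell=\hat z\cos\beta+\hat r\sin\beta,\qquad \cot\beta=\frac{u_0-u_2}{\sqrt2\,u_1}. \tag{3}$$

The bending angle $\beta$ rises monotonically from $0$ to $\pi$ in a skyrmion, and from $0$ to $\pi/2$ in a half-skyrmion. We write $d(\Psi)$ for the $\Sigma$-distance from $\Psi$ to $\Phi$, minimized over constant phases of the components of $\Phi$.

Since Ref. [3], skyrmions have been imprinted in a trapped polar spin-1 gas and seen to decay [5]. The stability of coreless vortices has been studied by numerical and variational energy minimization under rotation [6–8] and by computing Bogoliubov spectra at selected couplings [9]. Skryabin [10] analyzed binary vortices numerically and at weak coupling. He pointed out that they are not energy extrema in a nonrotating trap, so their nonlinear stability is a separate problem. We know of no earlier proof of nonlinear stability for the harmonically trapped state (2).

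Our Lyapunov argument adapts the energy-Casimir method for mixed states [11]. It uses convexity in the density matrix, as Seiringer did for rotating gases [12], and Ky Fan's principle [13]. This method requires the occupied orbitals to be the lowest mean-field levels. The main new step is to prove that they are, in a suitable rotating frame, at every coupling. Classical level-ordering theorems [14] assume convexity-type conditions that are not available for our self-consistent potential.

The main result is the following. *Suppose that*

$$N_0\ge N_1+N_2,\qquad N_1>N_2>0, \tag{4}$$

*with no restriction on $N$. Then Eq. (1) has exactly one stationary state of the form (2) with these populations. Its bending angle increases strictly from $0$ to $\pi$. There are constants $C,d_*>0$, depending on the populations, such that every solution with $d(\Psi(0))<d_*$ satisfies*

$$d(\Psi(t))\le C\,d(\Psi(0))\qquad\text{for all }t. \tag{5}$$

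The perturbation may break axial symmetry, change the populations and occupy $m_F=\pm1$.

We begin by constructing the skyrmion. Put $s=r^2$. A prime denotes $d/ds$, a dot denotes $r\,d/dr$, and unmarked integrals are $\int_0^\infty ds$. Let $[f,g]=f\dot g-g\dot f$ and $y_f=\dot f/f$, with $y_j=y_{u_j}$. Define $W=s+n$ and $H=-\nabla^2+W$. The radial operator with angular momentum $\nu$ is

$$H_\nu u=(\nu^2u-\ddot u)/s+Wu,$$

and $\epsilon_\nu$ is its lowest eigenvalue.

The space $\Sigma$ embeds compactly in $L^2$ and $L^4$, so $\mathcal E$ has a minimizer with the prescribed windings and populations. Its profiles can be taken positive, and therefore $H_ju_j=\epsilon_ju_j$. Given any such positive solution, another state of the form (2) with the same populations has excess energy

$$\sum_j\langle\tilde u_j,(H_j-\epsilon_j)\tilde u_j\rangle+\tfrac12\|\tilde n-n\|^2>0.$$

This proves uniqueness. The solution is smooth and has Gaussian decay. An eigenfunction of $H_\nu$ with eigenvalue $e$ therefore behaves as $r^\nu$ at the origin and as $r^{e/2-1}e^{-r^2/2}$ at infinity. These asymptotics justify the integrations by parts below.

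For $i<j$ we have

$$[u_i,u_j]^{\boldsymbol\cdot}=\{j^2-i^2-(\epsilon_j-\epsilon_i)s\}\,u_iu_j. \tag{6}$$

The Wronskian vanishes at both ends, and its derivative changes sign once, from positive to negative. It is thus positive, and $u_j/u_i$ increases strictly. By the asymptotics, this ratio runs from $0$ to $\infty$. Hence $\cot\beta$ decreases strictly from $+\infty$ to $-\infty$, and $\Phi$ is a skyrmion.

Next we reduce stability to an ordering of levels, allowing any number $k+1$ of occupied components. *Suppose that $N_0>\dots>N_k>0$. Suppose also that, for some $0\le\Omega<2$, the occupied orbitals are, in order, the lowest eigenfunctions of $H_\Omega=H-\Omega L_z$, whose eigenvalues satisfy*

$$e_0<e_1<\dots<e_k<e_{k+1}. \tag{7}$$

*Then (5) holds.* Here $\Omega$ is only a multiplier, and the trap remains at rest.

To prove this, set $\mu_j=e_j$ for $j\le k$ and $\mu_j=e_0-1$ otherwise. The functional

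$$\mathcal L=\sum_j\langle\psi_j,(H_\Omega-\mu_j)\psi_j\rangle+\tfrac12\big\||\Psi|^2-n\big\|^2$$

differs by a constant from $\mathcal E-\Omega\langle L_z\rangle-\sum_j\mu_j\|\psi_j\|^2$, so it is conserved. So is the Frobenius distance $\Gamma$ between the overlap matrix of $\psi_0,\dots,\psi_k$ and $\mathrm{diag}(N_0,\dots,N_k)$. For $d\le1$ we have $|\mathcal L|\le Cd^2$ and $\Gamma\le Cd$. It therefore suffices to show that, whenever $\Gamma$ is small,

$$d^2\le C(|\mathcal L|+\Gamma^2). \tag{8}$$

Because the $N_j$ are distinct, a unitary matrix $1+O(\Gamma)$ makes $\psi_0,\dots,\psi_k$ orthogonal. The new squared norms $M_j$ differ from the old ones by $O(\Gamma^2)$. This changes $\mathcal L$ by $O(\Gamma^2)$ and $d$ by $O(\Gamma)$, so we may assume orthogonality.

Let $P_i$ project onto the lowest $i+1$ levels, and put $Q=1-P_k$ and $t_{ij}=\|P_i\psi_j\|^2/M_j$. With all indices at most $k$, Bessel's inequality gives

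$$\tau_i:=\sum_{j\le i}(1-t_{ij})\ge\sum_{j>i}t_{ij}.$$

The spectral decomposition of $H_\Omega$ gives

$$\begin{aligned}\sum_j\langle\psi_j,(H_\Omega-e_j)\psi_j\rangle={}&\sum_j\langle Q\psi_j,(H_\Omega-e_{k+1})Q\psi_j\rangle\\&+\sum_i(e_{i+1}-e_i)\Big\{\sum_{j\le i}M_j(1-t_{ij})-\sum_{j>i}M_jt_{ij}\Big\}.\end{aligned}$$

The expression in braces is at least $(M_i-M_{i+1})\tau_i$, where $M_{k+1}=0$. Thus $\mathcal L$ is a sum of nonnegative terms and controls every $\tau_i$.

The part of $\psi_j$ orthogonal to the $j$th orbital has squared norm at most $M_j(\tau_j+\tau_{j-1})$, with $\tau_{-1}=0$. Since $2|L_z|\le-\nabla^2+r^2$, the form norm of $H_\Omega$ is equivalent to the $\Sigma$-norm. The terms containing $Q$ therefore extend this control to $\Sigma$. The components with $j>k$ are controlled directly, because $H_\Omega-\mu_j\ge1$. Together with $M_j=N_j+O(\Gamma)$, this proves (8).

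The rest of the proof verifies (7) for the skyrmion. Write

$$\epsilon=\epsilon_0,\quad E=\epsilon_2,\quad a=\epsilon_1-\epsilon_0,\quad b=\epsilon_2-\epsilon_1,\quad D=a+b,$$

and choose $\Omega=D/4$. Using $u_1$ as a trial function for $H_0$ and $H_2$ gives $b/3<\langle s^{-1}\rangle_{u_1}<a$. Consequently

$$b/3<\Omega<a. \tag{9}$$

We need two monotonicity properties. The first is $y_0\le0$. Suppose that $\dot u_0>0$ on a maximal interval. There all three profiles increase by (6), and so does $W$. Now $\ddot u_0=s(W-\epsilon)u_0$, and $\dot u_0$ starts from zero, so $W>\epsilon$ throughout the interval. Then $\dot u_0$ keeps increasing and never returns to zero, which contradicts decay.

For the second, observe that

$$\nabla^2W=4+2|\nabla\Phi|^2+2\sum_j(W-\epsilon_j)u_j^2>0\qquad\text{wherever }W\ge E.$$

Thus $W$ has no local maximum at or above $E$, and $\{W<e\}$ is a centered disc for each $e\ge E$. For real $\nu\ge2$, write the normalized positive ground state of $H_\nu$ as $s^{\nu/2}f$. Then

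$$4(s^{\nu+1}f')'=(W-\epsilon_\nu)s^\nu f. \tag{10}$$

The quantity $s^{\nu+1}f'$ first decreases and then increases, and it vanishes at both ends. Hence $f'\le0$. In particular, $y_2\le2$.

These properties keep the radial excitations high. Let $v$ be the first excited eigenfunction of $H_m$, for $m=0$ or $1$, with eigenvalue $E-\kappa$. We claim that

$$\kappa<D/2\quad(m=0),\qquad \kappa<D/4\quad(m=1). \tag{11}$$

We may assume $\kappa>0$. Let $s_0=r_0^2$ be the single node of $v$, and put $s_1=(4-m^2)/\kappa$.

Take $v>0$ outside the node. The Wronskian $[u_2,v]$ is positive at $s_0$ and tends to zero at infinity. Its dot derivative is $\kappa(s-s_1)u_2v$. It therefore has a first zero $s_2\in(s_0,s_1)$. On $(s_0,s_2)$ the function $h=sv/u_2$ satisfies

$$\frac{\ddot h}{h}=m^2+\kappa s+2(2-y_2)\frac{[u_2,v]}{u_2v}\ge m^2+\kappa s.$$

Let $g$ solve $\ddot g=(m^2+\kappa s)g$, vanish at $s_0$ and be positive beyond it. Then $[g,h]\ge0$ up to $s_2$, so $y_g(s_2)\le y_h(s_2)=2$. The equation $\dot y_g=m^2+\kappa s-y_g^2$ forbids an upward crossing of $2$ before $s_1$. We conclude that

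$$y_g(s_1)\le2. \tag{12}$$

We combine this with a standard supersolution bound. If $G>0$ satisfies

$$m^2G-\ddot G-2y_0\dot G\ge\lambda sG \tag{13}$$

on a nodal domain of $v$, then $D-\kappa\ge\lambda$. Indeed, (13) says that $(H_m-\epsilon)u_0G\ge\lambda u_0G$, and the conclusion follows by integrating against $|v|$ and using Green's formula.

For $m=1$, comparison with $\ddot g=g$ gives $y_g\ge(s+s_0)/(s-s_0)$. Then (12) implies $s_1\ge3s_0$, that is, $\kappa s_0\le1$. Inside the node take $G=J_1(\xi r/r_0)$, where $\xi=1.841\ldots$ is the first maximum of $J_1$. Since $\dot G\ge0$ and $y_0\le0$, inequality (13) holds with $\lambda=\xi^2/s_0$. Hence $D-\kappa\ge\xi^2\kappa>3\kappa$, as claimed.

For $m=0$, we may take

$$g=cI_0(\sqrt\kappa\,r)-K_0(\sqrt\kappa\,r),$$

with $c$ fixed by $g(s_0)=0$. Inequality (12) and tabulated values [15] give

$$c\ge\frac{K_0(2)+K_1(2)}{I_0(2)-I_1(2)}>0.368>\tfrac12\ln2. \tag{14}$$

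Let $\chi=K_0(\sqrt D\,r)$. The Wronskian $[\chi,u_0]$ starts at $u_0(0)>0$, ends at zero and has dot derivative $s(W-E)\chi u_0$. It is therefore either positive on $(0,s_0]$ or nonpositive on $[s_0,\infty)$. In the second case $y_0\le y_\chi$ outside the node, and $G=1/\chi$ satisfies (13) there with $\lambda=D$. This contradicts $\kappa>0$. Thus $y_0>y_\chi$ inside the node.

There, normalize $F=v/u_0$ by $F(0)=1$. The equation $(u_0^2\dot F)^{\boldsymbol\cdot}=-(D-\kappa)su_0^2F$ shows that $\dot F<0$. It follows that $\Theta=\chi F$ obeys

$$\ddot\Theta-\kappa s\Theta=2\chi(y_\chi-y_0)\dot F\ge0.$$

Hence $[-g,\Theta]$ is nondecreasing on $(0,s_0)$. It vanishes at $s_0$, so its limit at the origin is nonpositive. The logarithmic expansion of $K_0$ gives this limit as $c-\frac12\ln(D/\kappa)$. By (14), $D>2\kappa$, which completes the proof of (11).

We now turn to higher angular momenta. Multiply (10) by $-2f'\ge0$, integrate and use $W\ge s$. With

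$$q=\nu\langle s^{-1}\rangle=-2\int s^\nu ff',$$

the result is

$$\epsilon_\nu q\ge(\nu+1)\Big(1+4\int s^\nu f'^2\Big)\ge(\nu+1)(1+q^2).$$

Since $\epsilon_\nu>2(\nu+1)$, we can write $\epsilon_\nu=S_\nu+(\nu+1)^2/S_\nu$ with $S_\nu>\nu+1$. The quadratic inequality gives $q\ge(\nu+1)/S_\nu$. The Hellmann-Feynman formula $d\epsilon_\nu/d\nu=2q$ then shows that $S_\nu$ is nondecreasing.

Put $S=S_2$, so that $E=S+9/S$. It follows that $\epsilon_\nu$ lies above the function equal to $S+(\nu+1)^2/S$ for $\nu+1\le S$ and to $2(\nu+1)$ beyond. That function is convex, equals $E$ at $\nu=2$, and rises by at least $7/\max(S,4)$ between $\nu=2$ and $3$. Using also $u_2$ as a trial function for $H_1$, we obtain

$$\epsilon_m-E\ge\frac{7(m-2)}{\max(S,4)}\quad(m\ge3),\qquad b>\frac9{2S}. \tag{15}$$

The populations enter through an upper bound on $D$. Put $n_j=u_j^2$ and, for $j=1,2$, define

$$A_j=\int s(n_0n_j'-n_jn_0'),\qquad B_j=\int(n_0n_j'-n_jn_0').$$

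Both are positive. Multiplying (6), with $i=0$, by $[u_0,u_j]/s$ and integrating gives $aA_1=B_1$ and $DA_2=4B_2$. By (9),

$$D(A_1+A_2)\le4(B_1+B_2). \tag{16}$$

Let $x$ and $T$ be the means of $s$ and $-\nabla^2$ in the state $u_0$. Integrating by parts and substituting $nu_0=4(su_0')'+(\epsilon-s)u_0$, we find

$$A_1+A_2=-\int n(n_0+2sn_0')=N_0(\epsilon+T-3x),$$

$$B_1+B_2=-n(0)^2-2\int nn_0'=2\epsilon n(0)-n(0)^2-2N_0-8\int u_0'^2.$$

The Cauchy-Schwarz inequality gives $n(0)^2\le4N_0\int u_0'^2$. Maximizing over $n(0)$ then yields

$$\frac{B_1+B_2}{N_0}\le\frac{\epsilon^2}{N_0+2}-2.$$

With the uncertainty relation $T\ge1/x$ and the hypothesis $N_0\ge N/2$, inequality (16) becomes

$$D(\epsilon+1/x-3x)+8\le R,\qquad R:=\frac{8\epsilon^2}{N+4}.$$

The trial function $ru_0$ in $H_2$ and $H_1$ gives $x\le5/D$ and $x\le2/a$. Therefore

$$\epsilon D+\tfrac15D^2-7\le R, \tag{17}$$

$$\epsilon D+\tfrac38D^2\le R\qquad\text{if }b\le D/4. \tag{18}$$

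Two bounds on $R$ hold at every coupling:

$$R\le\frac{49}3,\qquad R\le\frac{26\epsilon^2}{E^2-23}. \tag{19}$$

For the second, test $H_2$ with the normalized function $\phi$ given by $\phi^2=\sigma^3s^2e^{-\sigma s}/2$. Since $\int n\phi^2\le N\max\phi^2$, we have $E\le(3+2e^{-2}N)\sigma+3/\sigma$. Optimizing over $\sigma$ gives $E^2\le36+24e^{-2}N\le36+13N/4$, which is the second bound.

For the first, let $\eta>0$ be a radial minimizer of the one-component functional $\mathcal E-\epsilon\|\cdot\|^2$. It is nonzero because $\epsilon>2$, and it is nonincreasing by the argument used for $u_0$. The Wronskian $w=[\eta,u_0]$ satisfies

$$2w'=(n-\eta^2)\eta u_0.$$

On a maximal interval where $w>0$, the ratio $n/\eta^2=(u_0/\eta)^2(n/n_0)$ would increase. As before, $w$ could then never return to zero. Hence $w\le0$, and

$$N-\|\eta\|^2=-2\int w\Big(\frac1{\eta u_0}\Big)'\ge0.$$

The boundary term at infinity vanishes because $2|w|\le\eta u_0\int_s^\infty|n-\eta^2|$.

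Let $x_\eta$ and $T_\eta$ be the corresponding means for $\eta$. The virial theorem gives its energy per particle as $2x_\eta$, and also gives $\epsilon=3x_\eta-T_\eta\le3x_\eta-1/x_\eta$. A trial function proportional to $(1-s/\sigma)_+$, with the same norm, has energy per particle

$$\frac\sigma4+\frac{6+9\|\eta\|^2/10}{\sigma}.$$

Optimizing gives $x_\eta^2\le X:=3/2+9N/40$. Thus

$$\epsilon^2\le9X-6+\frac1X\le\frac{49}6+\frac{81}{40}N\le\frac{49}{24}(N+4),$$

which proves the first bound in (19).

We now deduce from (15) and (17)–(19) that

$$D<7,\qquad DS<28,\qquad b>D/4. \tag{20}$$

The first inequality follows from $\epsilon>2$ and $\epsilon D+D^2/5\le70/3$. For the other two, note that if $0<\delta\le D$ and $\epsilon+\delta\ge6$, then (19) gives

$$R\Big\{1+\frac{Y(2p+Y-23)}{p^2}\Big\}\le26,\qquad p=\epsilon\delta,\quad Y=\delta^2. \tag{21}$$

Suppose that $DS\ge28$. Since $28/D>3$, we have $E\ge28/D+9D/28$. There is therefore a $\delta\in(0,D]$ with $p=28-\frac{19}{28}Y$, and for it $\epsilon+\delta=28/\delta+9\delta/28\ge6$. By (17),

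$$R\ge21-\tfrac{67}{140}Y\ge\tfrac34p.$$

The bound $R\le49/3$ forces $Y>9.7$. For such $Y$, we have $2p+Y-23=33-\frac5{14}Y\ge\frac{11}8p$. The left side of (21) is then at least

$$21+\Big(\frac{33}{32}-\frac{67}{140}\Big)Y>26.3,$$

a contradiction.

Suppose instead that $b\le D/4$. Then (18) and (19) give $D<6$, and (15) gives $S>18/D>3$. Hence $E>18/D+D/2$. There is a $\delta\in(0,D]$ with $p=18-Y/2$, and again $\epsilon+\delta\ge6$. By (18), $R\ge18-Y/8\ge p$, which forces $Y\ge40/3$ and $p<13$. Since $2p+Y-23=13$, the left side of (21) is at least $18+7Y/8>29$. This contradiction completes the proof of (20).

We can now order all the levels of $H_\Omega$. The occupied ones are $\epsilon$, $\epsilon_1-\Omega$ and $E-2\Omega$. They increase because $a,b>\Omega$. Every level with negative angular momentum is at least $\epsilon_1+\Omega$, which exceeds $E-2\Omega$ by (9). The radial excitations with $m=0,1$ exceed $E-2\Omega$ by (11), and those with $m=2$ do so automatically. The levels with $m\ge3$ exceed it by (15) and (20). Finally, $\Omega<7/4$. This verifies (7) and proves the main result. ∎

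A half-skyrmion requires an edge, since the profile ratios diverge in a harmonic trap. We construct one by the familiar device of choosing the trap to cancel the mean field [16]. On the unit disc with a hard wall, take $u_j\propto J_j(\xi_jr)$, where $\xi_j$ is the first positive zero of $J_j$, and use the static potential $V=-n$. Then $W=0$ and $(\epsilon_0,\epsilon_1,\epsilon_2)\approx(5.78,14.68,26.37)$.

The first radial excitations for $m=0,1$ lie at $30.47$ and $49.22$, and $\epsilon_m-\epsilon_2\ge m^2-4\ge5(m-2)$ for $m\ge3$. Thus (7) holds with $\Omega=9/2$. On the disc the form norm of $H_\Omega$ is equivalent to the $H_0^1$ norm for every $\Omega$, so the proof of (5) applies. The bending angle is monotonic by (6), and $(du_j/dr)^2=N_j\epsilon_j$ at the wall. Choosing $N_2/N_0=\epsilon_0/\epsilon_2\approx0.219$ and $N_0>N_1>N_2$ therefore gives a stable half-skyrmion at every coupling.

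The same device stabilizes the ideal spinor of Ref. [3] and its analogues for any spin $F$. Consider $k+1\le2F+1$ components

$$\Phi_j=\mathcal A\binom kj^{1/2}\Big(\frac{re^{i\varphi}}{\lambda}\Big)^je^{-r^2/2},\qquad j=0,\dots,k,$$

in the potential $V=r^2-n$. Now $H$ is the harmonic oscillator, and (7) holds with $\Omega=2-1/(k+1)$. Since $N_{j+1}/N_j=(k-j)/\lambda^2$, the state is stable for every amplitude $\mathcal A$ when $\lambda^2>k$. For $k=2$ it is Eq. (1) of Ref. [3] with $\tan(\beta/2)=r/\lambda$. For $k=2F$ and $m_F=F-j$, it is a fully magnetized skyrmion of the physical spin.

The bound (5) also protects the windings that Ref. [3] detected by interference. On any fixed annulus, the profiles $u_j$ are bounded away from zero. The Sobolev inequality on circles then shows that, at every time, $\psi_j$ has winding $j$ on all centered circles in the annulus except for a set of radii of measure $O(d(\Psi(0))^2)$.

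Condition (4) covers the population ratios $51:30:19$ and $54:31:15$ of Ref. [3]. It provides stable skyrmions at every magnetization per atom between $1/2$ and $2$. The theorem concerns the stationary states with these populations, and we do not claim that the imprinted profiles lie within the distance $d_*$ of them. It also assumes an axisymmetric trap and no dissipation.

Spin-dependent collisions of small relative strength $\gamma$ break the conservation of the overlaps. The total energy and $\langle L_z\rangle$ are still conserved, so the $\Sigma$-norm stays bounded and the added interaction energy is $O(\gamma)$. The populations and the moduli of the overlaps change at rates $O(\gamma)$. Hence $\mathcal L$ and $\Gamma$ change by $O(\gamma(1+|t|))$, and (8) gives

$$d(\Psi(t))^2\le C\big\{d(\Psi(0))^2+\gamma(1+|t|)\big\}$$

for as long as the expression in braces is small. Here $C$ may also depend on $Z$. The skyrmion thus survives for a time of order at least $1/\gamma$. We do not claim stability for all time when $\gamma\ne0$, since antiferromagnetic collisions are known numerically to destabilize some spin-1 coreless vortices [9].

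In summary, with spin-independent repulsion the $(0,1,2)$ coreless vortex is a stationary, nonlinearly stable skyrmion of the nonrotating harmonic trap throughout the range (4), from weak coupling to the Thomas-Fermi regime. Its orbitals are the three lowest mean-field levels in a frame rotating at one quarter of the difference between the outer chemical potentials. Whether the result extends to all $N_0>N_1>N_2$ remains open.

---

[1] T. H. R. Skyrme, Proc. R. Soc. London A **260**, 127 (1961).

[2] N. D. Mermin and T.-L. Ho, Phys. Rev. Lett. **36**, 594 (1976); P. W. Anderson and G. Toulouse, *ibid.* **38**, 508 (1977).

[3] L. S. Leslie, A. Hansen, K. C. Wright, B. M. Deutsch, and N. P. Bigelow, Phys. Rev. Lett. **103**, 250401 (2009), arXiv:0910.4918.

[4] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, Providence, 2003), Chaps. 3 and 9.

[5] J. Choi, W. J. Kwon, and Y. Shin, Phys. Rev. Lett. **108**, 035301 (2012).

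[6] T. Mizushima, K. Machida, and T. Kita, Phys. Rev. Lett. **89**, 030401 (2002).

[7] W. V. Pogosov, R. Kawate, T. Mizushima, and K. Machida, Phys. Rev. A **72**, 063605 (2005).

[8] J. Lovegrove, M. O. Borgh, and J. Ruostekoski, Phys. Rev. Lett. **112**, 075301 (2014).

[9] V. Pietilä, M. Möttönen, and S. M. M. Virtanen, arXiv:0706.1870; M. Takahashi, V. Pietilä, M. Möttönen, T. Mizushima, and K. Machida, Phys. Rev. A **79**, 023618 (2009).

[10] D. V. Skryabin, Phys. Rev. A **63**, 013602 (2000).

[11] P. A. Markowich, G. Rein, and G. Wolansky, J. Stat. Phys. **106**, 1221 (2002); T. Chen and A. Urban, arXiv:2112.12119.

[12] R. Seiringer, Commun. Math. Phys. **229**, 491 (2002).

[13] K. Fan, Proc. Natl. Acad. Sci. U.S.A. **35**, 652 (1949).

[14] B. Baumgartner, H. Grosse, and A. Martin, Phys. Lett. B **146**, 363 (1984).

[15] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, New York, 1965), Chap. 9: $I_0(2)=2.2796$, $I_1(2)=1.5906$, $K_0(2)=0.11389$, $K_1(2)=0.13987$.

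[16] B. A. Malomed and Y. A. Stepanyants, Chaos **20**, 013130 (2010).
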